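\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\ruc}{\mathrm{RUC}_b}
\newcommand{\Sa}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}

\title{A short proof that the CAP groups are the UEB groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basso and Zucker proved that a topological group $G$ has a closed set of almost periodic points in every flow exactly when the UEB uniformity and the compact uniformity agree on its universal minimal flow. We give a short proof of their theorem, including all four of its equivalent conditions. One direction is an application of the Arzel\`a--Ascoli theorem. The other takes a supremum of Lipschitz functions and tests the resulting inequality on its own right-hand side. As an application, we recover their criterion for the universal minimal flow to respect a product.
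\end{abstract}

\section{Introduction}

Our subject is the dynamics of arbitrary topological groups; the definitions are collected in Section~\ref{Sec:Prelim}. Ellis \cite{Ellis} associated to each topological group $G$ its \emph{universal minimal flow} $\M(G)$, of which every minimal $G$-flow is a factor. Since the work of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, much attention has gone to the Polish groups for which $\M(G)$ is metrizable. Ben Yaacov, Melleray and Tsankov \cite{BYMT} showed that for these groups, the topology of $\M(G)$ is induced by a metric built from the Lipschitz functions on $G$. By results of Jahel and Zucker \cite{JZ} and of Barto\v{s}ov\'a and Zucker (see \cite{ZucThesis}), they are also exactly the Polish groups whose almost periodic points form a closed set in every flow.

Basso and Zucker \cite{BZ} extended this picture to all topological groups. They call $G$ \emph{CAP} if the set $\ap(X)$ of almost periodic points is closed in every $G$-flow $X$, and \emph{strongly CAP} if the relation of lying in a common minimal subflow is closed as well. The metric of \cite{BYMT} is replaced by the \emph{UEB uniformity}. Their main result is the following \cite[Theorem~6.1]{BZ}.

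\begin{theorem*}
For any topological group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is CAP.
\item $G$ is strongly CAP.
\item $\ap(\lip(d))$ is closed in $\lip(d)$ for every continuous right-invariant pseudo-metric $d$ on $G$ of diameter $1$.
\item On $\M(G)$, the UEB uniformity equals the compact uniformity.
\end{enumerate}
\end{theorem*}

The hard implication is $(3)\Rightarrow(4)$. The proof in \cite{BZ}, which follows \cite{ZucThesis}, first compares three descriptions of the UEB uniformity, using near ultrafilters and the maximally highly proximal flows of \cite{ZucMHP}. It then uses a property called \emph{adequacy} twice: to find a nowhere dense ball when $(4)$ fails, and to show that certain inf-convolutions are continuous. A syndeticity argument gives the contradiction. Later, Zucker \cite{ZucUlt} used ultracoproducts to give a shorter proof that a Polish group has metrizable universal minimal flow exactly when the minimal subflows of every flow form a Vietoris closed set. That condition is the counterpart of $(2)$ rather than of $(1)$ or $(3)$. More characterizations of CAP groups appear in \cite{ZucUlt,BZ2}.

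The proof given here needs none of these tools. Beyond the universal property of the Samuel compactification, it uses only the existence of an idempotent and the Arzel\`a--Ascoli theorem. For $(3)\Rightarrow(4)$, we keep the test function of \cite{BZ,ZucThesis}, which measures the distance from $gp$ to $p$ for a fixed $p\in\M(G)$. Two observations replace the rest of the argument. First, this function is an increasing limit of almost periodic functions, simply because $\lip(d)$ is a lattice. Second, a translate $\phi$ of it bounds $|f-f(p)|$ on $\M(G)$ for \emph{every} $f\in\lip(d)$, and the choice $f=\phi$ forces $\phi(p)=0$. For $(4)\Rightarrow(2)$, we observe that the argument with nets in \cite{JZ,BZ} can be replaced by the compactness of the space of $G$-maps from $\M(G)$ to a given flow.

Section~\ref{Sec:Prelim} fixes the definitions and recalls the classical facts that we use. The theorem is proved in Section~\ref{Sec:Equiv}. Section~\ref{Sec:Products}, which is not needed for that proof, deduces a second characterization from \cite{BZ}: $G$ is CAP if and only if $\M(G\times G)\cong\M(G)\times\M(G)$.

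\subsection*{Notation}

Groups and compact spaces are Hausdorff. We write $1_G$ for the identity of $G$, and $\mathcal{D}_G$ for the set of continuous right-invariant pseudo-metrics on $G$ of diameter $1$. A compact space carries its unique compatible uniformity, the \emph{compact uniformity}, which is generated by its continuous scalar functions. For compact $Y$ and $X$, the space $C(Y,X)$ of continuous maps has the topology of uniform convergence. Numbered results of \cite{BZ} and \cite{BYMT} refer to the arXiv versions.

\section{Preliminaries on topological groups}
\label{Sec:Prelim}

Fix a topological group $G$.

\subsection{Flows and the Samuel compactification}

A \emph{$G$-flow} is a non-empty compact space $X$ with a continuous left action of $G$, and a \emph{$G$-map} is a continuous equivariant map. A \emph{subflow} is a non-empty closed invariant subset, and a flow with no proper subflow is \emph{minimal}. The image of a minimal flow under a $G$-map is minimal.

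\begin{defin}
Given a $G$-flow $X$, let $\ap(X)$ be the union of its minimal subflows, whose members are the \emph{almost periodic} points. Let $E_G\subseteq\ap(X)\times\ap(X)$ be the set of pairs lying in a common minimal subflow. The group $G$ is \emph{CAP} if $\ap(X)$ is closed for all $X$, and \emph{strongly CAP} if both $\ap(X)$ and $E_G$ are closed for all $X$.
\end{defin}

The \emph{Samuel compactification} $\Sa(G)$ is the Gelfand space of the algebra $\ruc(G)$ of bounded right uniformly continuous functions on $G$. It is a $G$-flow containing $G$ as a dense subset. We identify each $f\in\ruc(G)$ with its continuous extension to $\Sa(G)$. By density, this identification respects algebraic operations, lattice operations and non-strict inequalities.

If $x$ is a point of a $G$-flow $X$, then $g\mapsto gx$ extends to a $G$-map $\rho_x\colon\Sa(G)\to\overline{Gx}$, and we put $px:=\rho_x(p)$. For $X=\Sa(G)$, this makes $\Sa(G)$ a semigroup with continuous right multiplications. We have $(qp)x=q(px)$, and $\pi(px)=p\pi(x)$ for any $G$-map $\pi$. See \cite{Aus,Usp} for this standard material.

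From now on, \textbf{fix an arbitrary minimal subflow $M\subseteq\Sa(G)$}. It admits a $G$-map to every flow, and is our model of $\M(G)$.

\begin{fact}\mbox{}
\label{Fact:M}
\begin{enumerate}
\item For any point $x$ of a $G$-flow, $Mx$ is a minimal subflow of $\overline{Gx}$. In particular, if $x$ lies in a minimal subflow $Y$, then $Mx=Y$.
\item There is $u\in M$ such that $qu=q$ for all $q\in M$.
\end{enumerate}
\end{fact}

\begin{proof}
Item 1 holds because $Mx=\rho_x[M]$. It gives $Mq=M$ for all $q\in M$, so $M$ is a compact semigroup with continuous right multiplications. By the Ellis--Numakura lemma \cite[Theorem~2.5]{HS}, any such semigroup contains an idempotent $u$. Since $M=Mu$, item 2 follows.
\end{proof}

We fix such a $u$ as well. The one other result needed for the main theorem is the following.

\begin{fact}[Arzel\`a--Ascoli, see {\cite[Chapter~7]{Kelley}}]
\label{Fact:Ascoli}
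For compact spaces $Y$ and $X$, every closed equicontinuous subset of $C(Y,X)$ is compact.
\end{fact}

\subsection{Lipschitz functions and the UEB uniformity}

For $d\in\mathcal{D}_G$, let $\lip(d)\subseteq\ruc(G)$ be the set of functions $G\to[0,1]$ which are $1$-Lipschitz for $d$. With the topology of pointwise convergence on $G$ and the action $(gf)(h)=f(hg)$, it is a $G$-flow. For $f\in\lip(d)$ and $p,q\in\Sa(G)$, we have
\begin{equation}
\label{Eq:Action}
(qf)(1_G)=f(q)\qquad\text{and}\qquad(pf)(q)=f(qp).
\end{equation}
Indeed, both sides of the first identity are continuous in $q$ and agree for $q\in G$. The second follows, since $(pf)(q)=(qpf)(1_G)=f(qp)$.

\begin{defin}[{\cite[Definitions 4.5 and 5.1]{BZ}}; see also \cite{Pachl}]
A uniformly bounded set $\mathcal{B}\subseteq\ruc(G)$ is a \emph{UEB set} if for each $\epsilon>0$ there is a neighborhood $U$ of $1_G$ such that $|f(g)-f(h)|<\epsilon$ whenever $f\in\mathcal{B}$ and $gh^{-1}\in U$. The \emph{UEB uniformity} on $M$ is generated by the sets
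\[
[\mathcal{B},\epsilon]:=\{(p,q)\in M\times M: |f(p)-f(q)|<\epsilon\text{ for all }f\in\mathcal{B}\},
\]
for $\mathcal{B}$ a UEB set and $\epsilon>0$. The group $G$ is \emph{UEB} if this is the compact uniformity of $M$.
\end{defin}

We say that $\mathcal{B}$ is \emph{equicontinuous on $M$} if the restrictions to $M$ of its members form an equicontinuous family for the compact topology. The next lemma only unwinds the definition.

\begin{lemma}
\label{Lem:UEB}
The following are equivalent.
\begin{enumerate}
\item $G$ is UEB.
\item Every UEB set is equicontinuous on $M$.
\item $\lip(d)$ is equicontinuous on $M$ for every $d\in\mathcal{D}_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Singletons are UEB sets, so the UEB uniformity contains the compact one. The reverse inclusion says that every UEB set is uniformly equicontinuous on $M$, which by compactness is item 2. Item 2 implies item 3, as $\lip(d)$ is a UEB set.

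Assume item 3, and let $\mathcal{B}$ be a UEB set. After taking real and imaginary parts and rescaling affinely, we may suppose that its members take values in $[0,1]$. Then
\[
d(g,h):=\sup\{|f(gk)-f(hk)|: f\in\mathcal{B},\ k\in G\}
\]
is a right-invariant pseudo-metric bounded by $1$, and it is continuous because $\mathcal{B}$ is UEB. If $d=0$, then $\mathcal{B}$ consists of constants. Otherwise, dividing $d$ by its diameter gives $d'\in\mathcal{D}_G$ with $\mathcal{B}\subseteq\lip(d')$.
\end{proof}

\section{CAP groups and UEB groups coincide}
\label{Sec:Equiv}

\begin{theorem}[Basso--Zucker]
\label{Thm:Main}
For any topological group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is CAP.
\item $G$ is strongly CAP.
\item $\ap(\lip(d))$ is closed in $\lip(d)$ for every $d\in\mathcal{D}_G$.
\item $G$ is UEB.
\end{enumerate}
\end{theorem}

The implications $(2)\Rightarrow(1)\Rightarrow(3)$ hold by definition. Proposition~\ref{Prop:Ascoli} gives $(4)\Rightarrow(2)$, and Proposition~\ref{Prop:Sup}, together with Lemma~\ref{Lem:UEB}, gives $(3)\Rightarrow(4)$.

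\begin{prop}
\label{Prop:Ascoli}
Suppose $G$ is UEB and $X$ is a $G$-flow. Then the set $\map_G(M,X)$ of $G$-maps from $M$ to $X$ is compact in $C(M,X)$, and both $E_G$ and $\ap(X)$ are compact.
\end{prop}

\begin{proof}
Let $\psi\colon X\to\mathbb{R}$ be continuous. As $X$ is compact, $\psi(gy)\to\psi(y)$ uniformly in $y\in X$ when $g\to1_G$. Hence $\{\psi\circ\rho_x:x\in X\}$ is a UEB set, and so is equicontinuous on $M$. Since $\psi$ was arbitrary, the maps $\rho_x|_M$, for $x\in X$, form an equicontinuous family. This family is all of $\map_G(M,X)$, because a $G$-map $\pi$ satisfies $\pi(q)=\pi(qu)=q\pi(u)$. Being closed in $C(M,X)$, it is compact by Fact~\ref{Fact:Ascoli}.

By item 1 of Fact~\ref{Fact:M}, the minimal subflows of $X$ are exactly the images of the members of $\map_G(M,X)$. Thus $E_G$ is the image of the compact space $\map_G(M,X)\times M\times M$ under the continuous map $(\pi,p,q)\mapsto(\pi(p),\pi(q))$, and $\ap(X)$ is a projection of $E_G$.
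\end{proof}

\begin{prop}
\label{Prop:Sup}
Suppose $d\in\mathcal{D}_G$ and $\ap(\lip(d))$ is closed. Then for each $p\in M$, there is $\phi\in\lip(d)$ such that $\phi(p)=0$ and
\begin{equation}
\label{Eq:Bound}
|f(q)-f(p)|\leq\phi(q)\qquad\text{for all }f\in\lip(d)\text{ and }q\in M.
\end{equation}
As $\phi$ is continuous on $M$, it follows that $\lip(d)$ is equicontinuous on $M$.
\end{prop}

\begin{proof}
Let $Z=\{f\in\lip(d):f(p)=0\}$, and define $F\colon G\to[0,1]$ by
\[
F(g)=\sup_{f\in Z}\,(pf)(g)=\sup_{f\in Z}f(gp).
\]
Note that $F(1_G)=0$. The set $Z$ is closed under finite maxima, so $(pf)_{f\in Z}$ is an increasing net converging pointwise to $F$. Each $pf\in Mf$ is almost periodic. By the hypothesis, $F\in\ap(\lip(d))$.

Since $Mp=M$, there is $s\in M$ with $sp=u$. We set $\phi=sF$. If $f\in Z$, then $pf\leq F$ on $G$, hence on $\Sa(G)$. So for $q\in M$, \eqref{Eq:Action} gives
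\[
f(q)=f(qsp)=(pf)(qs)\leq F(qs)=\phi(q).
\]
This proves \eqref{Eq:Bound}, because $|f-f(p)|\in Z$ for every $f\in\lip(d)$.

As $F$ is almost periodic, $F$ and $\phi=sF$ lie in the same minimal subflow. Hence $F=r\phi$ for some $r\in M$, and
\[
\phi(r)=(r\phi)(1_G)=F(1_G)=0.
\]
Now \eqref{Eq:Bound} with $f=\phi$ and $q=r$ reads $|0-\phi(p)|\leq0$. So $\phi(p)=0$.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main}.

\begin{rem}
Let $\partial_d(q,p)=\sup\{|f(q)-f(p)|:f\in\lip(d)\}$ be the pseudo-metric used in \cite{BYMT,BZ}. Then $F(g)=\partial_d(gp,p)$ for $g\in G$, which is the test function in the proof of \cite[Theorem~6.1]{BZ}. Proposition~\ref{Prop:Sup} says that $\partial_d(\cdot,p)$ agrees on $M$ with a member of $\lip(d)$. Note also that we never had to compare different choices of $M$. Conditions (1)--(3) do not mention $M$, so the theorem itself shows that condition (4) does not depend on it.
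\end{rem}

\section{Products}
\label{Sec:Products}

We now give a direct proof of the criterion for products in \cite[Theorem~5.8 and Proposition~7.7]{BZ}. We use one more classical fact, due to Ellis: every $G$-map from $\M(G)$ to itself is an isomorphism (see \cite[Proposition~3.3]{Usp}). The following lemma is a variant of \cite[Lemma~2.5]{BYMT}.

\begin{lemma}
\label{Lem:Disjoint}
If $G$ is not CAP, then there are $d\in\mathcal{D}_G$, $\epsilon>0$, and sequences $f_n\in\lip(d)$ and $p_n\in M$ such that $f_n(p_n)\geq\epsilon$ for all $n$, and $f_mf_n=0$ whenever $m\neq n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:Main} and Lemma~\ref{Lem:UEB}, some $\lip(d)$ fails to be equicontinuous at some $p\in M$. So there is $\epsilon>0$ such that every neighborhood of $p$ in $M$ contains a point where some $e\in\lip(d)$ with $e(p)=0$ is at least $3\epsilon$. Recursively choose $e_n\in\lip(d)$ and $p_n\in M$ with $e_n(p)=0$, $e_n(p_n)\geq3\epsilon$, and $e_k(p_n)<\epsilon$ for all $k<n$. Let $f_n$ be the positive part of
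\[
\min\{e_n-2\epsilon,\ 2\epsilon-e_0,\ \dots,\ 2\epsilon-e_{n-1}\}.
\]
Then $f_n\in\lip(d)$ and $f_n(p_n)\geq\epsilon$. For $m<n$, we have $e_m>2\epsilon$ where $f_m>0$, and $e_m<2\epsilon$ where $f_n>0$.
\end{proof}

\begin{theorem}[Basso--Zucker]
Let $G$ and $H$ be topological groups. Then $\M(G\times H)\cong\M(G)\times\M(H)$ if and only if at least one of $G$ and $H$ is CAP. In particular, $G$ is CAP if and only if $\M(G\times G)\cong\M(G)\times\M(G)$.
\end{theorem}

\begin{proof}
Let $N\subseteq\Sa(H)$ be a minimal subflow, so that $M\times N$ is a minimal $(G\times H)$-flow.

Suppose that $G$, say, is CAP, and let $X$ be a $(G\times H)$-flow. By Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Ascoli}, the non-empty space $\map_G(M,X)$ is compact. It is an $H$-flow under $(h\pi)(q)=h\pi(q)$, so there is an $H$-map $y\mapsto\pi_y$ from $N$ into it. Then $(q,y)\mapsto\pi_y(q)$ is a $(G\times H)$-map from $M\times N$ to $X$. Hence $M\times N$ is universal.

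Now suppose that neither group is CAP. Lemma~\ref{Lem:Disjoint} gives $f_n,p_n$ for $G$ and $f_n',p_n'$ for $H$, and we may use the same $\epsilon$ for both. As in \cite[Theorem~5.8]{BZ}, we combine the two sequences diagonally. The function
\[
\Phi(g,h)=\sup_n f_n(g)f_n'(h)
\]
is Lipschitz for the sum of the two pseudo-metrics, so $\Phi\in\ruc(G\times H)$. Let $\theta=(\theta_1,\theta_2)\colon\Sa(G\times H)\to\Sa(G)\times\Sa(H)$ be the surjective $(G\times H)$-map extending the identity of $G\times H$. On the open set where $f_m\circ\theta_1>0$, we have
\[
\Phi=(f_m\circ\theta_1)\cdot(f_m'\circ\theta_2),
\]
since both sides are continuous and agree at the points of $G\times H$ in that set.

Let $W$ be a minimal subflow of $\theta^{-1}(M\times N)$, so that $W\cong\M(G\times H)$. If $M\times N\cong\M(G\times H)$, then $\theta|_W\colon W\to M\times N$ is an isomorphism by the fact above, and $\Psi=\Phi\circ(\theta|_W)^{-1}$ is continuous on $M\times N$. The value $\Psi(p_m,p_n')=f_m(p_m)f_m'(p_n')$ is at least $\epsilon^2$ for $m=n$, and is $0$ for $m\neq n$. But any product neighborhood of a cluster point of the sequence $(p_n,p_n')$ contains points of both kinds. This contradicts the continuity of $\Psi$.
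\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aus}
J. Auslander, \emph{Minimal flows and their extensions}, North-Holland Mathematics Studies 153, North-Holland, 1988.

\bibitem{BZ}
G. Basso and A. Zucker, \emph{Topological dynamics beyond Polish groups}, Comment. Math. Helv. \textbf{96} (2021), 589--630; arXiv:2008.08471.

\bibitem{BZ2}
G. Basso and A. Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.

\bibitem{BYMT}
I. Ben Yaacov, J. Melleray and T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. \textbf{27} (2017), 67--77; arXiv:1602.01068.

\bibitem{Ellis}
R. Ellis, \emph{Universal minimal sets}, Proc. Amer. Math. Soc. \textbf{11} (1960), 540--543.

\bibitem{HS}
N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{JZ}
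C. Jahel and A. Zucker, \emph{Topological dynamics of Polish group extensions}, arXiv:1902.04901.

\bibitem{KPT}
A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{Kelley}
J. L. Kelley, \emph{General topology}, Van Nostrand, 1955.

\bibitem{Pachl}
J. Pachl, \emph{Uniform spaces and measures}, Fields Institute Monographs 30, Springer, 2013.

\bibitem{Usp}
V. Uspenskij, \emph{On universal minimal compact $G$-spaces}, Topology Proc. \textbf{25} (2000), 301--308.

\bibitem{ZucThesis}
A. Zucker, \emph{New directions in the abstract topological dynamics of Polish groups}, Ph.D. thesis, Carnegie Mellon University, 2018.

\bibitem{ZucMHP}
A. Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2220--2240.

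\bibitem{ZucUlt}
A. Zucker, \emph{Ultracoproducts and weak containment for flows of topological groups}, arXiv:2401.08000.

\end{thebibliography}

\end{document}
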